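# Transfer operators of piecewise hyperbolic maps without bunching and without transversality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baladi and Gouëzel bounded the essential spectral radius of transfer operators of piecewise cone hyperbolic maps under two geometric hypotheses: a bunching condition, and transversality of the discontinuities to the stable cones. We prove the same bound in every dimension without bunching, for a larger range of exponents. When the discontinuity hypersurfaces are as smooth as the map, we also remove transversality, for small exponents. We deduce finiteness and exponential mixing of physical measures for new classes of maps.

## 1. Setting and results

### 1.1 Setting

Let $X$ be a smooth Riemannian manifold of dimension $d=d_u+d_s$, with $d_u,d_s\ge1$, and let $0<\alpha\le1$. A *domain* is a relatively compact open set whose boundary is a finite union of compact $C^1$ hypersurfaces (possibly with boundary), called its *faces*. A *cone* is a closed subset of a tangent space, invariant under scalar multiplication.

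A *piecewise hyperbolic system* consists of the following data.

* Finitely many disjoint domains $\Pi_e$, with cones $C^u_e(z)$ and $C^s_e(z)$ depending continuously on $z\in\overline{\Pi_e}$. The two cones meet only at $0$ and contain subspaces of dimensions $d_u$ and $d_s$ respectively. Put $X_0=\bigcup\overline{\Pi_e}$.
* Finitely many domains $O_i\subset X_0$, and $C^{1+\alpha}$ diffeomorphisms $T_i$ defined near $\overline{O_i}$, with $T_iO_i\subset X_0$.

We require a constant $\lambda>1$ with the following property. Let $z\in O_i\cap\Pi_e$ and $T_iz\in\Pi_{e'}$. Then $DT_i(z)$ maps $C^u_e(z)$ into $C^u_{e'}(T_iz)$, its inverse maps $C^s_{e'}(T_iz)$ into $C^s_e(z)$, and both expand these vectors by at least $\lambda$.

If the $O_i$ are disjoint and cover almost all of $X_0$, we speak of a *piecewise hyperbolic map* $T$. Definition 2.2 of [BG10] is the case $\Pi_i=O_i$, with an additional convexity condition on the cones. The more general formulation follows [BG10, Appendix C]. It includes the *inverse system* $(T_iO_i,T_i^{-1})$, in which the cones are exchanged.

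A hyperplane is *transverse* to a stable cone if it contains no $d_s$-dimensional subspace of that cone. The system is *transversal* if:

* each face of $\Pi_e$ is everywhere transverse to $C^s_e$;
* each face of $T_iO_i$ is transverse to $C^s_e$ at its points in $\overline{T_iO_i\cap\Pi_e}$.

By cone invariance, this follows from the transversality condition of [BG10, Definition 2.3].

Given weights $g_i:\overline{O_i}\to\mathbb C$, put
$$\mathcal L_g\omega=\sum_i(1_{O_i}g_i\,\omega)\circ T_i^{-1}.$$
For a word $\mathbf i=(i_0,\dots,i_{n-1})$, let $O_{\mathbf i}$ be the set of $z_0$ whose orbit $z_{k+1}=T_{i_k}z_k$ satisfies $z_k\in O_{i_k}$ for $k<n$. Put $T_{\mathbf i}z_0=z_n$ and $g_{\mathbf i}(z_0)=\prod g_{i_k}(z_k)$. Let $\lambda_{\mathbf i,u}(z_0)$ be the least expansion of $DT_{\mathbf i}(z_0)$ on the unstable cone at $z_0$. Let $\lambda_{\mathbf i,s}(z_0)^{-1}$ be the least expansion of its inverse on the stable cone at $z_n$.

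The complexities $D_n^{\rm beg}$ and $D_n^{\rm end}$ are the largest numbers of sets $\overline{O_{\mathbf i}}$, respectively $\overline{T_{\mathbf i}O_{\mathbf i}}$, with $|\mathbf i|=n$ and a common point. Define
$$w_n=\max_{|\mathbf i|=n}\Big\|\,g_{\mathbf i}\,|\det DT_{\mathbf i}|^{1/p}\max(\lambda_{\mathbf i,u}^{-t},\lambda_{\mathbf i,s}^{b})\Big\|_{L^\infty(O_{\mathbf i})},$$
$$\mathcal R_g(p,t,b)=\lim_{n\to\infty}\Big((D_n^{\rm beg})^{1/p}(D_n^{\rm end})^{1-1/p}\,w_n\Big)^{1/n}.$$
The limit exists by submultiplicativity.

### 1.2 Previous results

Baladi and Gouëzel [BG10, Theorem 2.5] proved that $r_{\rm ess}(\mathcal L_g)\le\mathcal R_g(p,t,b)$ on a space of distributions, for $C^\gamma$ weights. Their parameter $s$ is $-(t+b)$. They assume transversality, convexity of the cones, and the bunching condition
$$\sup_{|\mathbf i|=n}\ \sup_{O_{\mathbf i}}\ \lambda_{\mathbf i,s}^{\alpha-\beta_0}\Lambda_{\mathbf i,u}^{1+\beta_0}\lambda_{\mathbf i,u}^{-1}<1$$
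for some $n$ and some $\beta_0\in(0,\alpha)$. Here $\Lambda_{\mathbf i,u}$ is the strongest expansion. Their exponents $t,b>0$ must satisfy
$$t+b<1-\tfrac1p,\qquad t<\tfrac1p,\qquad b<\beta_0,\qquad(1+\alpha)t+b<\alpha,\qquad2t+b<\gamma.$$

To my knowledge this is still the best spectral theorem for piecewise cone hyperbolic maps in arbitrary dimension. The other relevant results are the following.

* Demers and Liverani [DL] treat surfaces, and [BG09] requires a smooth stable distribution.
* Baladi [Ba17, Ba18] introduced spaces that need no bunching, and proved a multiplier theorem for transverse boundaries. Their use for piecewise hyperbolic maps is described as future work in [BC, §§1.3–1.4].
* Young [Yo] in dimension two, and Chernov [Ch] in higher dimension, proved exponential mixing of SRB measures using towers.

As noted in [BG10], all results on these maps then available needed some transversality. I know of no later result that removes it.

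### 1.3 New results

**Theorem 1.** Consider a piecewise hyperbolic system. Let $1<p<\infty$, $t,b>0$ and $c<\min(\alpha,1-1/p)$. Assume one of the following.

* **(A)** The system is transversal, and $c=t+b$.
* **(B)** All faces are $C^{1+\alpha}$, and $(1+1/\alpha)(t+b)<c<b+1/p$.

Then there is a Banach space $\mathcal B$ of distributions supported in $X_0$, in which $\mathcal B\cap L^\infty$ is dense, such that for every $\gamma>c$:

1. $C^\gamma$ functions on $X_0$ belong to $\mathcal B$ and are bounded multipliers of $\mathcal B$.
2. For all $C^\gamma$ weights, $\mathcal L_g$ preserves $\mathcal B\cap L^\infty$, extends boundedly to $\mathcal B$, and satisfies
$$r_{\rm ess}(\mathcal L_g|_{\mathcal B})\le\mathcal R_g(p,t,b).$$

Case (A) contains the theorem of [BG10]. It removes bunching and convexity, and replaces the five conditions above by
$$t+b<\min(\alpha,\gamma,1-1/p).$$
As $p\to\infty$, this becomes the range of exponents known for smooth hyperbolic maps [BT].

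Case (B) has no transversality hypothesis, so tangencies may be arbitrarily degenerate. For each $p$ it applies to all sufficiently small $t$ and $b$. It is new even on surfaces. The theorem does not cover tangential faces that are only $C^1$, or maps with unbounded derivatives.

Call an invariant probability $\mu$ *exponentially mixing up to a period* if there are $k\ge1$, $\varrho<1$ and a finite partition into $T^k$-invariant sets $E_j$ such that, for Lipschitz $\varphi$ and $\psi$,
$$\int\psi\cdot\varphi\circ T^{kn}\,d\mu=\sum_j\frac1{\mu(E_j)}\int_{E_j}\psi\,d\mu\int_{E_j}\varphi\,d\mu+O\big(\varrho^n\|\varphi\|_{\rm Lip}\|\psi\|_{\rm Lip}\big).$$

**Corollary 2.** Let $T$ be a piecewise hyperbolic map.

(i) Suppose that $T$ preserves volume, that $|\det DT|=1$, and that $T$ is transversal or has $C^{1+\alpha}$ faces. Suppose that both complexities are subexponential, or more generally that $\mathcal R_1<1$ for some exponents allowed in Theorem 1. Then normalised volume has finitely many ergodic components and is exponentially mixing up to a period.

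(ii) Suppose that the inverse system is transversal and that $\lim(D_n^{\rm beg})^{1/n}<\lambda^{\alpha/2}$. Then there are finitely many ergodic invariant probabilities whose basins cover almost all of $X_0$. Each is exponentially mixing up to a period.

When $\Pi_i=O_i$, the first hypothesis in (ii) says that the faces of $O_i$ are transverse to $C^u_i$. Part (ii) extends [BG10, Corollary D.4] from $d_s=1$ to all dimensions, with no condition on the Jacobian. For injective piecewise $C^2$ maps it overlaps with [Ch].

**Example.** Let $A$ be a symmetric hyperbolic automorphism of $\mathbb T^d$. Let $R$ rotate a round ball, away from $0$, by a small angle, and be the identity elsewhere. For large $m$, the map $T=A^m\circ R$ is piecewise hyperbolic with constant cones, and $\lambda\to\infty$ as $m\to\infty$. Both complexities are at most $2^n$, so Corollary 2(i) applies for large $m$. Transversality fails in both time directions, because every hyperplane is tangent to the sphere somewhere. If $A=A_0\oplus A_0^5$ with $A_0$ the cat map, bunching also fails in both directions.

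### 1.4 Method and credit

As in [BKL, GL, DL], we average over pieces of stable leaves and compare nearby pieces. As in [BG10], we use an $L^p$ norm and work at a scale where a fixed iterate is almost affine.

We combine these ideas by asking for a single $L^p$ function that dominates all the leaf averages, in the spirit of Fuglede [Fu] and Hajłasz [Ha]. The leaves never have to form a foliation, so bunching is not needed.

Tangencies are handled by a Hardy inequality, as in the classical multiplier theorem [St], together with a restriction on the length of the leaves being compared. That restriction resembles the anisotropic scaling in [FT]. Dyadic decompositions were used for expanding maps in [AS].

## 2. The local norm

Put
$$\frac1q=1-\frac1p,\qquad a=c-b,\qquad\kappa=1-\frac{t+b}c.$$
Then $a>0$, $0\le\kappa<1$ and
$$a-\kappa c=t.$$
In case (A), $\kappa=0$. In case (B), $a<1/p$ and $\kappa>1/(1+\alpha)$. Fix $\beta\in(c,\alpha)$, with $\kappa(1+\beta)\ge1$ in case (B). We may assume $c<\gamma\le\beta$. The space will not depend on $\gamma$.

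Write points of $\mathbb R^d$ as $(x,y)\in\mathbb R^{d_u}\times\mathbb R^{d_s}$. Fix a nonempty compact set $\mathcal A$ of linear maps $\mathbb R^{d_s}\to\mathbb R^{d_u}$, called *slopes*. A *dyadic number* is $2^{-k}$ with $k\ge0$. A *cube* is an open axis-parallel cube in $\mathbb R^{d_s}$ of dyadic side, in any position.

A *plaque* $P$ of size $\ell$ is a map $\Gamma(y)=(G(y),y)$ on a cube $Q$ of side $\ell$, with
$$DG(y)\in\mathcal A,\qquad|DG(y)-DG(y')|\le|y-y'|^\beta.$$
Two plaques over the same cube form an *$\epsilon$-pair* if $|G-G'|\le\epsilon$ and $|DG-DG'|\le\epsilon^\beta$.

Throughout Sections 2–5, $\omega$ is a bounded, compactly supported Borel function. For Borel $f:\mathbb R^d\to[0,\infty]$, put
$$\langle\omega\rangle_P=\frac1{|Q|}\int_Q\omega\circ\Gamma,\qquad|f|_P=\langle f^p\rangle_P^{1/p},\qquad|f|_{P,P'}=\big(|f|_P^p+|f|_{P'}^p\big)^{1/p}.$$
Let $\delta$ be dyadic. We call $f_s$ and $f_u$ *majorants of $\omega$ up to size $\delta$* if
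$$|\langle\omega\rangle_P|\le\ell^{-b}|f_s|_P\tag{S}$$
for all plaques of size $\ell\le\delta$, and
$$|\langle\omega\rangle_P-\langle\omega\rangle_{P'}|\le\epsilon^a\ell^{-c}|f_u|_{P,P'}\tag{U}$$
for all $\epsilon$-pairs of size $\ell$ with $\epsilon\le\ell\le\min(\delta,\epsilon^\kappa)$. For $\epsilon\ge\ell$, the inequality (U) holds with $2f_s$ in place of $f_u$.

Let $S_\delta(\omega)$ and $U_\delta(\omega)$ be the infima of $\|f_s\|_p$ and $\|f_u\|_p$, and put
$$\|\omega\|=S_1(\omega)+U_1(\omega).$$
Let $W_\delta(\omega)$ be the infimum of $\|f\|_p$ over all $f$ with $|\langle\omega\rangle_P|\le|f|_P$ for every plaque of size at least $\delta$.

**Constants.** The letter $C$ depends only on the exponents, the dimension and the slope sets, and later on the system and the fixed charts. It never depends on the iterate $n$. The letter $C'$ may depend on all the data except $\delta$, $\omega$ and the plaques. The symbol $o(1)$ tends to $0$ with $\delta$, uniformly in $\omega$ and the plaques.

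**Lemma 3.**

(a) $S_\delta$, $U_\delta$ and $W_\delta$ are seminorms, possibly infinite, and depend only on the a.e. class of $\omega$. Moreover $W_\delta\le\|\cdot\|_p$ and $S_1\le S_\delta+W_\delta$.

(b) For each $\delta$, $S_\delta+U_\delta$ is equivalent to $\|\cdot\|$. Compactly supported $C^\gamma$ functions have finite norm.

(c) Suppose that every set of diameter at most $C\delta$ meets the supports of at most $D$ of the finitely many functions $\omega_k$. Then $S_\delta(\sum\omega_k)^p\le D^{p-1}\sum S_\delta(\omega_k)^p$, and likewise for $U_\delta$.

(d) We have $|\int\omega\varphi|\le CS_1(\omega)\|\varphi\|_{B^b_{q,1}}$, where
$$\|\varphi\|_{B^b_{q,1}}=\|\varphi\|_q+\sum_{r\text{ dyadic}}r^{-b}\sup_{|v|\le r}\|\varphi(\cdot+v)-\varphi\|_q.$$

*Proof.* (a) Take countably many $f_k$ and numbers $n_k>\|f_k\|_p$ with $n=\sum n_k<\infty$. Put $f^p=\sum(n/n_k)^{p-1}f_k^p$. By Hölder's inequality,
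$$\|f\|_p\le n,\qquad\sum|f_k|_P\le|f|_P,\qquad\sum|f_k|_{P,P'}\le|f|_{P,P'}.\tag{1}$$
This gives the triangle inequalities. If $\omega$ vanishes off a null Borel set $Z$, then $\infty\cdot1_Z$ is a majorant of norm zero. The last two claims are immediate.

(b) Subdivide plaques of size greater than $\delta$ into plaques of size $\delta$, and use (S) for pairs with $\epsilon>\delta$. For $\omega\in C^\gamma$, a multiple of the indicator of a large ball is a majorant, since $\gamma>a$.

(c) Use the majorant $D^{1/q}(\sum f_k^p)^{1/p}$.

(d) Fix $A\in\mathcal A$. Call *cells* the images of the dyadic grid cubes of $\mathbb R^d$ under $(x,y)\mapsto(x+Ay,y)$. A cell $E$ of side $r$ is a union of parallel plaques, so
$$\Big|\int_E\omega\Big|\le r^{-b}|E|^{1/q}\|f_s\|_{L^p(E)}.$$
Expand $\varphi=\sum\varphi_r$ in martingale differences, with $\varphi_r$ constant on cells of side $r$. Then $|\int\omega\varphi_r|\le r^{-b}\|f_s\|_p\|\varphi_r\|_q$. Finally, $\|\varphi_1\|_q\le\|\varphi\|_q$, and $\|\varphi_r\|_q\le C\sup_{|v|\le r}\|\varphi(\cdot+v)-\varphi\|_q$ for $r<1$. ∎

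## 3. Averages over more general leaves

A *sheet* is a triple $(\Omega,\Gamma,\psi)$. Here $\Omega\subset\mathbb R^{d_s}$ is bounded and open, $\Gamma=(G,\mathrm{id})$ restricts to a plaque on every cube in $\Omega$, and $\psi:\Omega\to\mathbb C$. For $0<\ell\le1$, the sheet has *type* $(V,\ell,H)$ if
$$|\Omega|\le V,\qquad|\{y\in\Omega:\operatorname{dist}(y,\partial\Omega)\le r\}|\le Vr/\ell\quad(r>0),$$
$$|\psi|\le H,\qquad|\psi(y)-\psi(y')|\le H(|y-y'|/\ell)^\gamma.$$
These conditions persist when $\ell$ decreases. Put
$$J(\omega)=\frac1V\int_\Omega\psi\cdot\omega\circ\Gamma,\qquad|f|_\Omega=\Big(\frac1V\int_\Omega f^p\circ\Gamma\Big)^{1/p},$$
and define $|f|_{\Omega,\Omega'}$ as for pairs of plaques.

We shall repeatedly use the following estimate. Take disjoint cubes $Q\subset\Omega$ of sides $r(Q)\le r_1$. Suppose that those of side $r$ have total measure at most $\Lambda Vr/\ell$. Apply Hölder's inequality at each size and sum the geometric series. For $s\in\{b,c\}$, since $s<1/q$, this gives
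$$\frac1V\sum_Qr(Q)^{-s}|Q|\,|f|_{\Gamma|Q}\le C\Lambda^{1/q}r_1^{-s}(r_1/\ell)^{1/q}|f|_\Omega.\tag{2}$$

**Lemma 4.** Let $f_s,f_u$ be majorants of $\omega$ up to size $\delta$, and let $\ell\le\delta$.

(a) A sheet of type $(V,\ell,H)$ satisfies $|J(\omega)|\le CH\ell^{-b}|f_s|_\Omega$.

(b) Take two sheets of this type, and numbers $\epsilon\le\bar\epsilon$ with $\ell\le\epsilon^\kappa$. Suppose that on $\Omega\cap\Omega'$,
$$|G-G'|\le\epsilon,\qquad|DG-DG'|\le\epsilon^\beta,\qquad|\psi-\psi'|\le H(\bar\epsilon/\ell)^\gamma.$$
Suppose that $\Omega\setminus\Omega'$ lies within distance $\bar\epsilon$ of $\partial\Omega$, and symmetrically. Then
$$|J(\omega)-J'(\omega)|\le CH\ell^{-c}\big(\epsilon^a|f_u|_{\Omega,\Omega'}+\bar\epsilon^{\,a}|f_s|_{\Omega,\Omega'}\big).$$

*Proof.* We may take $\ell$ dyadic. We use cubes of the standard dyadic grid.

(a) On a cube $Q\subset\Omega$ of side $r\le\ell$, expand $\psi=\sum_{r'\le r}\psi_{r'}$ in martingale differences. Each $\psi_{r'}$ is constant on subcubes of side $r'$, and $|\psi_{r'}|\le CH(r'/r)^\gamma$. Since $\gamma>b$, (S) gives
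$$\Big|\int_Q\psi\cdot\omega\circ\Gamma\Big|\le CHr^{-b}|Q|\,|f_s|_{\Gamma|Q}.\tag{3}$$
Partition $\Omega$, up to a null set, into maximal grid cubes of side at most $\ell$. Those of side $r<\ell$ lie within $Cr$ of $\partial\Omega$. Apply (2) with $r_1=\ell$.

(b) If $\bar\epsilon\ge\ell$, use (a). Otherwise let $r_0\in[\bar\epsilon,2\bar\epsilon)$ be dyadic. Call *matched* the maximal grid cubes in $\Omega\cap\Omega'$ with side in $[r_0,\ell]$. Those of side $r$ have total measure at most $CVr/\ell$.

Partition the rest of $\Omega$ into maximal grid cubes of side at most $r_0$. Such a cube of side $r$ lies within $Cr$ of $\partial\Omega$. For $r=r_0$, this is because it contains a point of $\Omega\setminus\Omega'$. By (2) and (3), these cubes contribute at most
$$CH\bar\epsilon^{\,-b}(\bar\epsilon/\ell)^{1/q}|f_s|_\Omega\le CH\bar\epsilon^{\,a}\ell^{-c}|f_s|_\Omega.$$
The rest of $\Omega'$ is treated in the same way.

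On a matched cube $Q$ of side $r$, write the difference of the integrands as
$$\psi\,(\omega\circ\Gamma-\omega\circ\Gamma')+(\psi-\psi')\,\omega\circ\Gamma'.$$
For the first term, repeat the proof of (3), using (U) and $\gamma>c$. Its integral is at most $CH\epsilon^ar^{-c}|Q|\,|f_u+2f_s|_{\Gamma|Q,\Gamma'|Q}$.

The martingale differences of $\psi-\psi'$ are bounded by $CH\ell^{-\gamma}\min(r',\bar\epsilon)^\gamma$, and
$$\sum_{r'}r'^{-b}\ell^{-\gamma}\min(r',\bar\epsilon)^\gamma\le C\bar\epsilon^{\,-b}(\bar\epsilon/\ell)^\gamma\le C\bar\epsilon^{\,a}r^{-c}.$$
So the second term contributes at most $CH\bar\epsilon^{\,a}r^{-c}|Q|\,|f_s|_{\Gamma'|Q}$. Sum over the matched cubes using (2). ∎

We record two special cases. Taking $\Omega=\Omega'=Q$, $\psi=h\circ\Gamma$ and $\psi'=h\circ\Gamma'$ gives
$$\|h\omega\|\le C\|h\|_{C^\gamma}\|\omega\|.\tag{4}$$
Next take a plaque $P$ of size $\ell\le\min(\delta,\epsilon^\kappa)$ and its translate by $v\in\mathbb R^d$, with $|v|\le\epsilon$. Lemma 4(b), with $C\epsilon$ in place of $\epsilon$ and $\bar\epsilon$, gives
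$$|\langle\omega\rangle_P-\langle\omega\rangle_{P+v}|\le C\epsilon^a\ell^{-c}|f_s+f_u|_{P,P+v}.\tag{5}$$

Let $k_\tau$, for $0<\tau\le1$, be a standard mollifier supported in the ball of radius $\tau$.

**Lemma 5.**

(a) $W_\delta(\omega-\omega*k_\tau)\le C\delta^{-c}\tau^t\|\omega\|$.

(b) Let $\omega_k$ be a $\|\cdot\|$-Cauchy sequence supported in a fixed compact set. If it converges as a distribution to a bounded function $\omega$, then $\|\omega_k-\omega\|\to0$.

*Proof.* (a) Subdivide into plaques of dyadic size $r\in(\delta\tau^\kappa/2,\delta\tau^\kappa]$, and average (5) against $k_\tau$. With $f=f_s+f_u$, this gives the majorant $C\tau^ar^{-c}(f^p+f^p*k_\tau)^{1/p}$. Now use $a-\kappa c=t$.

(b) By (a),
$$W_\delta(\omega_k-\omega)\le C\delta^{-c}\tau^t\|\omega_k\|+\|(\omega_k-\omega)*k_\tau\|_p+\|\omega*k_\tau-\omega\|_p.$$
Hence $W_\delta(\omega_k-\omega)\to0$ for each $\delta$. Pass to a subsequence with $W_{2^{-k}}(\omega_k-\omega)<2^{-k}$ and $\|\omega_{k+1}-\omega_k\|<2^{-k}$.

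By (1), there is $f_\infty\in L^p$ such that $\langle\omega_k\rangle_P\to\langle\omega\rangle_P$ whenever $|f_\infty|_P<\infty$. On these plaques,
$$\langle\omega-\omega_k\rangle_P=\sum_{j\ge k}\langle\omega_{j+1}-\omega_j\rangle_P.$$
Combine the majorants of the summands by (1), and add $2^{-k}f_\infty$ to cover the remaining plaques. This gives majorants of $\omega-\omega_k$ with norms $O(2^{-k})$. ∎

## 4. Composition with a hyperbolic map

For a block matrix $M=(M_{jk})$ on $\mathbb R^{d_u}\times\mathbb R^{d_s}$ and a slope $A$, define
$$Y=M_{21}A+M_{22},\qquad\Phi=(M_{11}A+M_{12})Y^{-1},\qquad R=M_{11}-\Phi M_{21}.$$
Thus $M$ maps the graph of $A$ onto the graph of $\Phi$. Direct multiplication gives
$$\Phi(M,A')-\Phi(M,A)=R(M,A)\,(A'-A)\,Y(M,A')^{-1}.\tag{6}$$

**Lemma 6.** Let $F$ be a $C^{1+\alpha}$ diffeomorphism defined near the closure of an open ball $B$. Let $\mathcal A$ and $\mathcal A'$ be slope sets. Suppose that for all $z\in B$ and $A\in\mathcal A$, with $M=DF(z)$,
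$$\|Y^{-1}\|\le\mu_s,\qquad\Phi\in\mathcal A',\qquad\|R\|\le\mu_u,\qquad\|Y^{-1}M_{21}\|\le C_1.\tag{7}$$
Suppose that $\mu_s$ and $\mu_u$ are small enough in terms of $d$ and $C_1$.

Let $h\in C^\gamma$ have compact support in $B$, and put $H=\sup|h|$. Then the following holds for small $\delta$. If, for the slope set $\mathcal A'$, the function $\omega$ has majorants $f_s$ up to size $1$ and $f_u$ up to size $\delta$, then for the slope set $\mathcal A$,
$$S_\delta(h\cdot\omega\circ F)\le CH\mu_s^b\|f_s\circ F\|_{L^p(B)},$$
$$U_\delta(h\cdot\omega\circ F)\le CH\mu_u^t\|f_u\circ F\|_{L^p(B)}+C'\|f_s\circ F\|_{L^p(B)}.$$

*Proof.* We may assume $H>0$. Only plaques and pairs meeting $\operatorname{supp}h$ matter, and these lie in $B$ for small $\delta$. By (6),
$$|\Phi(DF(z),A)-\Phi(DF(z'),A')|\le\mu_u\mu_s|A-A'|+C'|z-z'|^\alpha.\tag{8}$$

*One plaque.* Let $P$ have size $\ell\le\delta$. Let $\phi$ be the $y$-component of $F\circ\Gamma$, and let $Y_0$ be $D\phi$ at the centre of $Q$. Then $Y_0^{-1}D\phi=I+o(1)$, so on $\overline Q$,
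$$|y-y'|\le2|Y_0^{-1}(\phi(y)-\phi(y'))|\le2\mu_s|\phi(y)-\phi(y')|.\tag{9}$$
Hence $F\circ\Gamma\circ\phi^{-1}=(\tilde G,\mathrm{id})$ is a graph over the open set $\Omega=\phi(Q)$, and $\partial\Omega=\phi(\partial Q)$. Its slopes lie in $\mathcal A'$. By (8), (9) and $\beta<\alpha$, the $\beta$-Hölder constant of $D\tilde G$ is at most $1$.

Put $V=2|Q||\det Y_0|$, and define $\psi$ by
$$\psi\circ\phi=2\,(h\circ\Gamma)\,\frac{|\det Y_0|}{|\det D\phi|}.$$
Then $\langle h\cdot\omega\circ F\rangle_P=J(\omega)$ and $|f|_\Omega\le|f\circ F|_P$. The $\gamma$-Hölder constant of $\psi$ is at most $C'$. By (9), the sheet has type $(V,\ell/(4d\mu_s),4H)$ for small $\delta$. Lemma 4(a) gives the first estimate.

*A pair.* Let $P,P'$ be an $\epsilon$-pair with $\epsilon\le\ell\le\min(\delta,\epsilon^\kappa)$. Construct both sheets using the same $Y_0$ and $V$.

We have $|\phi-\phi'|\le C'\epsilon$. A point of $\Omega\setminus\Omega'$ is therefore within $C'\epsilon$ of $\Omega'$, hence of $\partial\Omega'=\phi'(\partial Q)$. So it is within $2C'\epsilon$ of $\partial\Omega$. The symmetric statement also holds.

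Suppose that $w=\phi(y)=\phi'(y')$. By (9) and the last bound in (7),
$$|y-y'|\le2|Y_0^{-1}(\phi'(y')-\phi(y'))|\le2(C_1+1)\epsilon.$$
With $M=DF(\Gamma(y))$ and $A=DG(y)$, Taylor's formula gives
$$\big(\tilde G'(w)-\tilde G(w),0\big)=M\big((G'-G)(y'),0\big)+M\big(A(y'-y),y'-y\big)+o(1)\epsilon.$$
Apply the linear map $(x,y)\mapsto x-\Phi(M,A)y$, which kills the middle term. We obtain
$$|\tilde G'(w)-\tilde G(w)|\le\|R\|\epsilon+o(1)\epsilon\le\tilde\epsilon,\qquad\text{where }\tilde\epsilon=2\mu_u\epsilon.$$
By (8) and the smallness of $\mu_s$,
$$|D\tilde G'(w)-D\tilde G(w)|\le\mu_u\mu_s(\epsilon^\beta+|y-y'|^\beta)+C'\epsilon^\alpha\le\mu_u\epsilon^\beta\le\tilde\epsilon^\beta.$$
Also $|\psi(w)-\psi'(w)|\le C'\epsilon^\gamma$.

So Lemma 4(b) applies with $\tilde\epsilon$, with $\bar\epsilon=C'\epsilon$, and with the scale $\tilde\ell=(2\mu_u)^\kappa\ell\le\min(\delta,\tilde\epsilon^\kappa)$. Since
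$$\tilde\epsilon^a\tilde\ell^{-c}=(2\mu_u)^t\epsilon^a\ell^{-c},$$
the second estimate follows. ∎

The strongest expansion and contraction rates affect only $C'$ and the choice of $\delta$. This is why no bunching condition appears.

## 5. Multiplication by characteristic functions

A *wall* is a function $\sigma\in C^1(\mathbb R^d)$ with $|\nabla\sigma|\le2$ such that, for some unit vector $\nu$,
$$\sigma(z+s\nu)=\sigma(z)+s\qquad(z\in\mathbb R^d,\ s\in\mathbb R).$$
A $C^1$ or $C^{1+\alpha}$ hypersurface is locally contained in a graph over its tangent plane. Hence it is locally contained in the zero set of a wall of the same regularity.

**Lemma 7.** Let $K$ be a compact subset of an open ball $B$. Let $O$ be a Borel set such that $\partial O\cap B$ lies in the zero sets of walls $\sigma_1,\dots,\sigma_N$, with $N\ge1$. Assume:

* in case (A), that $\ker D\sigma_m(z)$ does not contain the graph of any $A\in\mathcal A$, for any $z\in B$;
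* in case (B), that the walls are $C^{1+\alpha}$.

Then, for small $\delta$ and all $\omega$ supported in $K$,
$$S_\delta(1_O\omega)\le CN\,S_\delta(\omega)+o(1)\,U_\delta(\omega),$$
$$U_\delta(1_O\omega)\le CN^2\,U_\delta(\omega)+C'S_\delta(\omega).$$

*Proof.* Let $f_s,f_u$ be majorants up to size $\delta$, and put $f=f_s+f_u$. We need only estimate plaques within distance $C\delta$ of $K$. In case (A), on such a plaque the gradient of $\sigma_m\circ\Gamma$ has norm at least $1/C'$ and oscillation $o(1)$.

**Step 1: a Hardy inequality.** For each wall $\sigma=\sigma_m$ there is a function $f_\sigma$, with $\|f_\sigma\|_p\le C\|f_u\|_p+C'\|f_s\|_p$, such that
$$|\langle\omega\rangle_P|\le\epsilon^ar^{-c}|f_\sigma|_P\tag{10}$$
whenever $P$ has size $r\le\min(\delta,\epsilon^\kappa)$ and lies in $\{|\sigma|\le\epsilon\}$.

In case (A), such a plaque has $r\le C'\epsilon$, so $f_\sigma=C'f_s$ works.

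In case (B), (S) handles $r\le2\epsilon$. Otherwise, increasing $\epsilon$ by a factor at most $2$, we may assume $r=2^k\epsilon$ with $k\ge1$. For $s\in[1,2]$, put $P_0=P$ and $P_j=P+2^j\epsilon s\nu$ for $1\le j\le k$. Apply (5) to consecutive plaques, and (S) to $P_k$. This gives
$$|\langle\omega\rangle_P|\le C\epsilon^ar^{-c}\sum_{j=0}^k2^{ja}|f|_{P_j}.$$
Choose $\vartheta\in(ap,1)$, which is possible because $a<1/p$. Apply Hölder's inequality and average over $s$. We obtain (10) with
$$f_\sigma(z)^p=Cf(z)^p+C\sum_{j\ge1}2^{j\vartheta}\sum_{\epsilon\text{ dyadic}}1_{\{|\sigma(z)|\le\epsilon\}}\int_1^2f(z+2^j\epsilon s\nu)^p\,ds.$$
Substituting $z'=z+2^j\epsilon s\nu$ gives
$$\int_{\{|\sigma|\le\epsilon\}}\int_1^2f(z+2^j\epsilon s\nu)^p\,ds\,dz\le2^{1-j}\int_{\{2^{j-1}\epsilon\le\sigma\le2^{j+2}\epsilon\}}f^p.$$
For fixed $j$, the regions on the right overlap at most four times as $\epsilon$ varies. Since $\vartheta<1$, we get $\|f_\sigma\|_p\le C\|f\|_p$.

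Put $\hat f=\sum_mf_{\sigma_m}$, redefined to be $\infty$ on the null set $\bigcup_m\{\sigma_m=0\}$. Then
$$\|\hat f\|_p\le CN\|f_u\|_p+C'\|f_s\|_p.$$

**Step 2: slabs.** There is a constant $C_2\ge1$, of the same kind as $C$, with the following property. Let $\epsilon\le1$, and let $P$ have size $r\le\min(\delta,\epsilon^\kappa)$. For each wall $\sigma$ there is a relatively closed *slab* $Z\subset Q$ such that
$$\{|\sigma\circ\Gamma|\le\epsilon\}\subset Z\subset\{|\sigma\circ\Gamma|\le C_2\epsilon\},$$
$$|\{y\in Q:\operatorname{dist}(y,\partial Z)\le\rho\}|\le C|Q|\rho/r\qquad(\rho>0).$$

In case (A), take $L=\sigma\circ\Gamma$ and $Z=\{|L|\le\epsilon\}$.

In case (B), let $L$ be the affine Taylor polynomial of $\sigma\circ\Gamma$ at the centre of $Q$. For small $\delta$, we have $|\sigma\circ\Gamma-L|\le Cr^{1+\beta}\le C\epsilon$, because $\beta<\alpha$ and $\kappa(1+\beta)\ge1$. Take $Z=\{|L|\le(C+1)\epsilon\}$.

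If $L$ is constant, then $Z$ is empty or equal to $Q$. Otherwise $|\nabla L-v|\le|v|/(2d)$ on $Q$ for some $v\ne0$. Then $L$ is $2|v|$-Lipschitz, and is monotone at rate at least $|v|/C$ in some coordinate direction. The measure bound follows by Fubini's theorem.

**Step 3: the part of a plaque near the walls.** Let $P,P'$ be an $\epsilon$-pair with $\epsilon\le\ell\le\min(\delta,\epsilon^\kappa)$. For $j\ge0$ put $\epsilon_j=3\epsilon(3C_2)^{-j}$. Let $\ell_j$ be the largest dyadic number not exceeding $\ell(3C_2)^{-j\kappa}$. Then $\ell_0=\ell$, $\ell_j\le\epsilon_j^\kappa$, and
$$\epsilon_j^a\ell_{j+1}^{-c}\le C(3C_2)^{-jt}\epsilon^a\ell^{-c}.\tag{11}$$

Divide $Q$ into cubes of side $\ell_j$, and in each take the slab for $(\Gamma,\sigma_m,\epsilon_j)$. Let $Z_{j,m}$ be the union of these slabs, and put $Z_j=\bigcup_mZ_{j,m}$. Let $E_j$ be the union of the boundaries of all these cubes and slabs. The $\rho$-neighbourhood of $E_j$ in $Q$ has measure at most $CN|Q|\rho/\ell_j$.

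Up to null sets, $Z_{j+1}\subset Z_j$. If $|\hat f|_P<\infty$, then $\bigcap Z_j$ is null. In that case $Z_0$ is, up to a null set, the disjoint union of the sets
$$\Omega_j=(Z_j\setminus Z_{j+1})\setminus(E_j\cup E_{j+1}).$$

Each $\Omega_j$ is a union of components of $Q\setminus(E_j\cup E_{j+1})$. Partition it into maximal dyadic subcubes of $Q$. Their sides are at most $\ell_{j+1}$, and those of side $r$ have total measure at most $CN|Q|r/\ell_{j+1}$.

Each of these cubes avoids $E_j$, so it lies in a single $Z_{j,m}$. It also avoids $Z_{j+1}$, so $1_O\circ\Gamma$ is constant on it. Hence (10), with $2C_2\epsilon_j$ in place of $\epsilon$, bounds the average of $1_O\omega$ over the corresponding plaque. Sum over the cubes using (2), and then over $j$ using (11):
$$\frac1{|Q|}\Big|\int_{Z_0}(1_O\omega)\circ\Gamma\Big|\le CN\epsilon^a\ell^{-c}|\hat f|_P.\tag{12}$$

The same estimate holds for $P'$, **with the same set $Z_0$**. To see this, keep the slabs $Z_{0,m}$ and construct those with $j\ge1$ from $\Gamma'$. We have $|\sigma_m\circ\Gamma-\sigma_m\circ\Gamma'|\le2\epsilon$ and $C_2\epsilon_1=\epsilon$. So the new $Z_1$ lies in $Z_0$, and $|\sigma_m\circ\Gamma'|\le2C_2\epsilon_0$ on $Z_{0,m}$. The argument is otherwise unchanged.

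**Step 4: conclusion.** For $y\in Q\setminus Z_0$, the segment from $\Gamma(y)$ to $\Gamma'(y)$ meets no zero of a wall. Hence $1_O(\Gamma(y))=1_O(\Gamma'(y))$. The set
$$\Omega=\{y\in Q\setminus Z_0:\Gamma(y)\in O\}$$
is a union of components of $Q\setminus Z_0$. With $\psi=1$, both $\Gamma$ and $\Gamma'$ define sheets over $\Omega$ of type $(|Q|,\ell/(CN),1)$. Lemma 4(b) and (12) show that $CN(f+\hat f)$ satisfies (U) for $1_O\omega$. This is the second estimate.

For a single plaque of size $\ell\le\delta$, take $P'=P$ and $\epsilon=\ell^{2-\kappa}$, so that $\epsilon\le\ell\le\epsilon^\kappa$. Lemma 4(a) and (12) show that $CN(f_s+\delta^{a(1-\kappa)}\hat f)$ satisfies (S) for $1_O\omega$. This is the first estimate. ∎

## 6. Proof of Theorem 1

### 6.1 Cones and charts

Write $C^s_e(z;\eta)=\{v:\operatorname{dist}(v,C^s_e(z))\le\eta|v|\}$. By compactness, for some $\eta_0>0$ the angle between $C^s_e(z;\eta_0)$ and $C^u_e(z)$ is bounded below.

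Let $|\mathbf i|=n$, let $z_0$ lie in the closure of $\Pi_{e'}\cap O_{\mathbf i}\cap T_{\mathbf i}^{-1}\Pi_e$, and put $z=T_{\mathbf i}z_0$ and $M=DT_{\mathbf i}(z_0)^{-1}$. Almost every orbit avoids all the faces. By continuity, cone invariance therefore holds between $(z_0,e')$ and $(z,e)$, with rates $\lambda_u\ge\lambda^n$ and $\lambda_s\le\lambda^{-n}$.

Let $E^u\subset C^u_e(z)$ be the image under $M^{-1}$ of a $d_u$-dimensional subspace of $C^u_{e'}(z_0)$. Then $|Mu|\le|u|/\lambda_u$ on $E^u$. Choose a $d_s$-dimensional subspace $E^s\subset C^s_e(z)$. Every $v\in C^s_e(z;\eta_0)$ splits as $v_s+u\in E^s\oplus E^u$, with $|u|\le C|v|$ and $|v|\le C|v_s|$. Hence, for large $n$,
$$|Mv|\ge\frac{|v|}{C\lambda_s},\qquad Mv\in C^s_{e'}(z_0;C\lambda^{-2n}).\tag{13}$$

In case (A), compactness gives $\eta_1>0$ such that transversality still holds for the cones $C^s_e(z;\eta_1)$. Fix $\eta\in(0,\eta_0]$ such that, for all words,
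$$MC^s_e(z;\eta)\subset C^s_{e'}(z_0;\eta_1).\tag{14}$$
For long words this follows from (13). For the finitely many others it follows from cone invariance when $\eta$ is small. In case (B), take $\eta=\eta_0$.

Cover each $\overline{\Pi_e}$ by finitely many small smooth charts of bounded distortion. Index them by $\zeta$, and write $e=e(\zeta)$. Choose compact slope sets $\mathcal A_\zeta$ such that, for every $z\in\overline{\Pi_e}$ in the chart:

* the graph of each $A\in\mathcal A_\zeta$ lies in $C^s_e(z;\eta)$;
* every $d_s$-dimensional subspace of $C^s_e(z;\eta/4)$ is the graph of an interior point of $\mathcal A_\zeta$.

To obtain these, centre the chart at $z_\zeta\in\overline{\Pi_e}$, with $\mathbb R^{d_u}\times\{0\}\subset C^u_e(z_\zeta)$. Take all slopes whose graphs lie in $C^s_e(z_\zeta;\eta/2)$, and shrink the chart.

Read $M$ in charts $\zeta$ at $z$ and $\zeta'$ at $z_0$, with $e(\zeta)=e$ and $e(\zeta')=e'$. For large $n$ and $A\in\mathcal A_\zeta$, we claim that
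$$\|Y^{-1}\|\le C\lambda_s,\qquad\Phi\in\operatorname{int}\mathcal A_{\zeta'},\qquad\|R\|\le C/\lambda_u,\qquad\|Y^{-1}M_{21}\|\le C.\tag{15}$$
The first two claims follow from (13). For the others, write $(x,0)=(Ay,y)+u$ with $u\in E^u$ and $|y|+|u|\le C|x|$. If $Mu=(u_1,u_2)$, then
$$Rx=u_1-\Phi u_2,\qquad Y^{-1}M_{21}x=y+Y^{-1}u_2,$$
which proves (15).

Fix $n_0\ge1$ such that, for $n\ge n_0$, (15) holds and its bounds, even when doubled, meet the smallness requirement of Lemma 6.

**Lemma 8.** Let $e=e(\zeta)$ and $D_{\mathbf i}=\Pi_e\cap T_{\mathbf i}O_{\mathbf i}$, where $|\mathbf i|=n\ge0$ and $D_\emptyset=\Pi_e$. Each $z\in\overline{D_{\mathbf i}}$ in the chart $\zeta$ has a neighbourhood in which $D_{\mathbf i}$ satisfies the hypotheses of Lemma 7, with at most $C(n+1)$ walls.

*Proof.* Let $z_0,\dots,z_n=z$ be the orbit along $\mathbf i$. Near $z$, the boundary of $D_{\mathbf i}$ lies in the union of the following hypersurfaces:

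* the faces of $\Pi_e$ through $z$;
* the forward images of the faces of $T_{i_{k-1}}O_{i_{k-1}}$ through $z_k$, for $1\le k\le n$.

Take one wall for each. In case (B), all of them are $C^{1+\alpha}$.

In case (A), approximate $z$ by points of $D_{\mathbf i}$ whose orbits visit a fixed sequence $\Pi_{e_0},\dots,\Pi_{e_n}$. Then $z_k\in\overline{T_{i_{k-1}}O_{i_{k-1}}\cap\Pi_{e_k}}$. Suppose that one of the hypersurfaces were tangent at $z$ to the graph of some $A\in\mathcal A_\zeta$. By (14), the corresponding face would be tangent to a $d_s$-dimensional subspace of $C^s_{e_k}(z_k;\eta_1)$. This contradicts the choice of $\eta_1$. Since $\mathcal A_\zeta$ is compact, the condition persists near $z$. ∎

Choose smooth functions $0\le\theta_\zeta\le1$, compactly supported in the charts, with $\sum_{e(\zeta)=e}\theta_\zeta=1$ on $\overline{\Pi_e}$. For $\omega\in L^\infty(X_0)$, let $\omega_\zeta$ be $\theta_\zeta1_{\Pi_{e(\zeta)}}\omega$, read in the chart $\zeta$.

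Define $S_\delta(\omega)=\sum_\zeta S_\delta(\omega_\zeta)$, using the slopes $\mathcal A_\zeta$, and similarly $U_\delta$ and $W_\delta$. Put $\|\omega\|_0=S_1(\omega)+U_1(\omega)$. Let $\mathcal B_0$ be the completion of $\{\omega\in L^\infty(X_0):\|\omega\|_0<\infty\}$.

### 6.2 The Lasota–Yorke estimate

We use Hennion's theorem [He] in the following form. If a bounded operator satisfies $\|\mathcal M\omega\|\le r\|\omega\|+\|\mathcal K\omega\|$, with $\mathcal K$ a compact operator into some Banach space, then $r_{\rm ess}(\mathcal M)\le r$.

**Proposition 9.** For $n\ge n_0$, the operator $\mathcal L_g^n$ is bounded on $\mathcal B_0$, and
$$r_{\rm ess}(\mathcal L_g^n|_{\mathcal B_0})\le Cn^2(D_n^{\rm beg})^{1/p}(D_n^{\rm end})^{1/q}w_n.$$
The operators $\mathcal U_{\mathbf i}\omega=(1_{O_{\mathbf i}}\omega)\circ T_{\mathbf i}^{-1}$ with $|\mathbf i|\ge n_0$ are also bounded on $\mathcal B_0$.

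*Proof.* Fix $n$ and $w>w_n$. We may assume that some $O_{\mathbf i}$ is nonempty. Extend the weights to $C^\gamma$ functions on $X$. In charts,
$$(\mathcal L_g^n\omega)_\zeta=\sum_{\zeta'}\sum_{\mathbf i}1_{D_{\mathbf i}}\,h_{\mathbf i}\cdot\omega_{\zeta'}\circ F_{\mathbf i},\qquad F_{\mathbf i}=T_{\mathbf i}^{-1},\quad h_{\mathbf i}=\theta_\zeta\cdot g_{\mathbf i}\circ F_{\mathbf i}.$$
Fix $\zeta$ and $\zeta'$. The term with index $\mathbf i$ vanishes outside the compact set
$$K_{\mathbf i}=\overline{\{z\in D_{\mathbf i}\cap\operatorname{supp}\theta_\zeta:\ F_{\mathbf i}z\in\Pi_{e(\zeta')}\cap\operatorname{supp}\theta_{\zeta'}\}}.$$

Cover $K_{\mathbf i}$ by balls $B_{\mathbf i,k}$ of radius $\rho$, centred on a maximal $\rho/2$-separated subset of $K_{\mathbf i}$. Take smooth $0\le\chi_{\mathbf i,k}\le1$, compactly supported in these balls, with sum $1$ on $K_{\mathbf i}$. Choose $\rho$, depending on $n$ and $w$, so small that the following hold.

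1. A set of diameter at most $\rho$ meets at most $CD_n^{\rm end}$ balls. A point lies in at most $CD_n^{\rm beg}$ of the sets $F_{\mathbf i}B_{\mathbf i,k}$. This is possible because compact sets with empty intersection have neighbourhoods with empty intersection.
2. Lemma 7 applies to $D_{\mathbf i}$ in each ball, with $N\le Cn$. This follows from Lemma 8 and compactness.
3. Lemma 6 applies to $F_{\mathbf i}$ in each ball, with $\mu_s=C\lambda_s$ and $\mu_u=C/\lambda_u$ evaluated at the centre. This follows from (15).
4. On each ball, $\sup|h_{\mathbf i}|\cdot\sup|\det DF_{\mathbf i}|^{-1/p}\cdot\max(\mu_s^b,\mu_u^t)\le Cw$. This follows from continuity and $w>w_n$.

Let $f_s$ and $f_u$ be majorants of $\omega_{\zeta'}$, up to sizes $1$ and $\delta$ respectively. Put $\omega_{\mathbf i,k}=1_{D_{\mathbf i}}\chi_{\mathbf i,k}h_{\mathbf i}\cdot\omega_{\zeta'}\circ F_{\mathbf i}$. Lemma 6, followed by Lemma 7, gives for small $\delta$
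$$S_\delta(\omega_{\mathbf i,k})\le Cnw\|f_s\|_{L^p(F_{\mathbf i}B_{\mathbf i,k})}+o(1)\big(\|f_s\|_p+\|f_u\|_p\big),$$
$$U_\delta(\omega_{\mathbf i,k})\le Cn^2w\|f_u\|_{L^p(F_{\mathbf i}B_{\mathbf i,k})}+C'\|f_s\|_p.$$
The number of balls does not depend on $\delta$. Sum over them using Lemma 3(c) and item 1, and then sum over $\zeta,\zeta'$. With $\Theta=Cn^2(D_n^{\rm beg})^{1/p}(D_n^{\rm end})^{1/q}w$, we obtain
$$S_\delta(\mathcal L_g^n\omega)\le\Theta S_1(\omega)+o(1)\big(S_1(\omega)+U_\delta(\omega)\big),$$
$$U_\delta(\mathcal L_g^n\omega)\le\Theta U_\delta(\omega)+C'S_1(\omega).$$
By Lemma 3(b), $\mathcal L_g^n$ is bounded. The same argument, for one word and weight $1$, bounds $\mathcal U_{\mathbf i}$.

With this last $C'$, consider the equivalent norm $\|\omega\|_*=S_1(\omega)+(\Theta/C')U_\delta(\omega)$. Since $C'$ does not depend on $\delta$, we can fix $\delta$ so small that
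$$\|\mathcal L_g^n\omega\|_*\le3\Theta\|\omega\|_*+W_\delta(\mathcal L_g^n\omega).$$
By Lemma 5(a) and the boundedness of $\mathcal L_g^n$, for small $\tau$ we have
$$W_\delta(\mathcal L_g^n\omega)\le\Theta\|\omega\|_*+\sum_\zeta\|(\mathcal L_g^n\omega)_\zeta*k_\tau\|_p.$$
By Lemma 3(d), the maps $\omega\mapsto(\mathcal L_g^n\omega)_\zeta*k_\tau$ are bounded into $C^1$ functions with fixed compact support. They are therefore compact into $L^p$. Hennion's theorem gives $r_{\rm ess}\le4\Theta$. Let $w$ decrease to $w_n$. ∎

### 6.3 The space $\mathcal B$

Put $\mathcal U_\emptyset=\mathrm{id}$ and
$$\|\omega\|_{\mathcal B}=\sum_{0\le|\mathbf i|<n_0}\|\mathcal U_{\mathbf i}\omega\|_0,\qquad\mathcal D=\{\omega\in L^\infty(X_0):\|\omega\|_{\mathcal B}<\infty\}.$$
Let $\mathcal B$ be the completion of $\mathcal D$. It does not depend on the weights.

*Hölder functions.* We have $\mathcal U_{\mathbf i}(h\omega)=(h\circ T_{\mathbf i}^{-1})\,\mathcal U_{\mathbf i}\omega$, so by (4) every $C^\gamma$ function is a bounded multiplier. Also $(\mathcal U_{\mathbf i}1)_\zeta=\theta_\zeta1_{D_{\mathbf i}}$. This has finite norm by Lemmas 3(b), 7 and 8 and a partition of unity. Hence $1\in\mathcal D$, and so $C^\gamma\subset\mathcal D$.

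*Distributions.* The Besov space $B^b_{q,1}$ is invariant under smooth cut-offs and coordinate changes, and smooth functions are dense in it. By Lemma 3(d),
$$\Big|\int\omega\varphi\Big|\le C\|\omega\|_0\|\varphi\|_{B^b_{q,1}}\tag{16}$$
on $X$, for $\varphi$ supported in a fixed compact neighbourhood of $X_0$. So $\mathcal B$ maps continuously into distributions.

Suppose that a Cauchy sequence $\omega_k\in\mathcal D$ converges as a distribution to $\omega\in L^\infty$. By (16) and density, $\int\omega_k\varphi\to\int\omega\varphi$ for all such $\varphi\in B^b_{q,1}$.

In particular this holds when $\varphi$ is a $C^\alpha$ function times the indicator of $O_{\mathbf i}\cap T_{\mathbf i}^{-1}\Pi_e$. Indeed, in charts such a function satisfies $\|\varphi(\cdot+v)-\varphi\|_q=O(|v|^{\min(\alpha,1/q)})$, and $b<\min(\alpha,1/q)$. Changing variables, we find that $(\mathcal U_{\mathbf i}\omega_k)_\zeta\to(\mathcal U_{\mathbf i}\omega)_\zeta$ as distributions. Lemma 5(b) now gives $\|\omega_k-\omega\|_{\mathcal B}\to0$.

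The case $\omega=0$ shows that $\mathcal B$ embeds in distributions. The general case shows that $\mathcal B\cap L^\infty=\mathcal D$.

*The essential spectral radius.* We have $\mathcal U_{\mathbf j}\mathcal U_i=\mathcal U_{i\mathbf j}$. By Proposition 9, each $\mathcal U_i$ is therefore bounded on $\mathcal B$, and so is $\mathcal L_g=\sum_i\mathcal U_ig_i$. For the same reason, $\mathcal L_g^{n_0}$ is bounded from $\mathcal B_0$ to $\mathcal B$. Thus, for $n\ge n_0$, the operator $\mathcal L_g^{n_0+kn}$ factors as
$$\mathcal B\longrightarrow\mathcal B_0\xrightarrow{\ (\mathcal L_g^n)^k\ }\mathcal B_0\xrightarrow{\ \mathcal L_g^{n_0}\ }\mathcal B.$$
The essential spectral radius is the spectral radius modulo compact operators. Letting $k\to\infty$, we get
$$r_{\rm ess}(\mathcal L_g|_{\mathcal B})\le r_{\rm ess}(\mathcal L_g^n|_{\mathcal B_0})^{1/n}.$$
Apply Proposition 9 and let $n\to\infty$. This proves Theorem 1. ∎

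## 7. Proof of Corollary 2

We use two standard observations.

**Peripheral spectrum.** Let $\mathcal M$ be an operator as in Theorem 1, with $r_{\rm ess}<1$ and with norm at most $1$ on $L^\infty$. For $\omega\in\mathcal D$, the sequence $\mathcal M^n\omega$ is bounded as a distribution. So its projection to the finite-dimensional spectral subspace for $\{|\xi|\ge1\}$ is bounded. Since $\mathcal D$ is dense, it projects onto that subspace. There are therefore no eigenvalues of modulus greater than $1$, and no peripheral Jordan blocks. Hence
$$\mathcal M^n=\sum_\xi\xi^n\pi_\xi+O(\varrho^n),\qquad\varrho<1,\tag{17}$$
with finitely many unimodular $\xi$ and finite-rank projections $\pi_\xi$. For $\omega\in\mathcal D$, the distribution $\pi_\xi\omega$ is a limit of uniformly bounded Cesàro averages. So the range of $\pi_\xi$ lies in $\mathcal B\cap L^\infty=\mathcal D$.

**Correlations.** Suppose that an invariant probability $\mu$ satisfies
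$$\int\psi\cdot\varphi\circ T^n\,d\mu=\sum_\xi\xi^nc_\xi(\psi,\varphi)+O\big(\varrho^n\|\psi\|_{\rm Lip}\|\varphi\|_{\rm Lip}\big),\tag{18}$$
with finitely many unimodular $\xi$ and bilinear forms $c_\xi$ of finite rank. By von Neumann's ergodic theorem, the $c_\xi$ represent the projections onto the eigenspaces of $\varphi\mapsto\varphi\circ T$ in $L^2(\mu)$, and there are no other eigenvalues. Powers of eigenvalues are eigenvalues, so all are $k$-th roots of unity for some $k$. The sum of the projections is the conditional expectation on the $T^k$-invariant sets, and it has finite rank. So $\mu$ is exponentially mixing up to a period.

**Proof of (i).** We have $\int\psi\cdot\varphi\circ T^n=\int\varphi\,\mathcal L_1^n\psi$. So (17) for $\mathcal L_1$ gives (18).

**Proof of (ii).** Apply Theorem 1(A) to the inverse system with weights $1$. The operator is $\mathcal M\omega=\omega\circ T$. Take $t=b<\alpha/2$ close to $\alpha/2$, and then take $p$ large. The Jacobian and $D_n^{\rm end}$ grow at most exponentially, and they enter the bound with exponent $1/p$. So the bound is less than $1$, and (17) holds.

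*Convergence of averages.* For real Lipschitz $\varphi$, put $A_n=\frac1n\sum_{j<n}\varphi\circ T^j$. By (17),
$$\int\varphi\circ T^j\cdot\varphi\circ T^{j+k}=\int\mathcal M^j(\varphi\,\mathcal M^k\varphi)=\sum_{\xi,\xi'}c_{\xi,\xi'}\,\xi^j\xi'^k+O(\varrho^j+\varrho^k).$$
Summing gives $\int A_nA_m=c_{1,1}+O(1/n)$ for $n\le m\le2n$, so $\|A_n-A_m\|_2=O(n^{-1/2})$. Therefore $A_n$ converges in $L^2$ at rate $n^{-1/2}$, necessarily to $\pi_1\varphi$. It converges almost everywhere along the squares, and hence along all integers by boundedness.

*Finiteness.* If $v$ is in the range of $\pi_1$, then $v\circ T=v$, so $A_nv=\frac1n\sum_{j<n}\mathcal M^j(\varphi v)$. In the limit,
$$(\pi_1\varphi)\,v=\pi_1(\varphi v).\tag{19}$$
All powers of $\pi_1\varphi$ thus lie in a finite-dimensional space, so $\pi_1\varphi$ takes finitely many values. The functions $\pi_1\varphi$ also span a finite-dimensional space. Hence they are all constant on the atoms $E$ of one finite partition of $X_0$ modulo null sets. Using a countable dense set of $\varphi$, we see that the empirical measures of almost every point of $E$ converge to a probability $\mu_E$.

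*Invariance.* Let $\Sigma=\bigcup\partial O_i$ and $\varphi_\tau=(1-\operatorname{dist}(\cdot,\Sigma)/\tau)_+$. We claim that $\|\varphi_\tau\|_{\mathcal B}=O(\tau^b)$.

On $O_i$, the distance to $\Sigma$ is the distance to $\partial O_i$. So, after a partition of unity, the terms of the norm have the form $1_Du$, with $D$ as in Lemma 8 for the inverse system. Here $u$ is bounded, is $O(1/\tau)$-Lipschitz, and is supported within $O(\tau)$ of the transverse hypersurfaces listed in the proof of that lemma. On a small plaque of size $\ell$, its support has relative measure $O(\min(1,\tau/\ell))$. The left sides of (S) and (U) for $u$ are therefore
$$O\big((\tau/\ell)^b\big)\qquad\text{and}\qquad O\big((\tau/\ell)^c(\epsilon/\tau)^a\big)=O(\tau^b\epsilon^a\ell^{-c}).$$
The claim follows from Lemmas 3(b) and 7.

Consequently
$$|E|\,\mu_E(\Sigma)\le\int\pi_1\varphi_\tau=O(\tau^b),$$
so $\mu_E(\Sigma)=0$. Thus $T$ is continuous $\mu_E$-almost everywhere, and the limit $\mu_E$ of empirical measures is invariant.

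*Ergodicity and mixing.* For Lipschitz $\varphi$ and $\psi$, the function $\psi\cdot\varphi\circ T^n$ is now continuous $\mu_E$-almost everywhere. Comparing the limits of its Birkhoff averages gives
$$\int\psi\cdot\varphi\circ T^n\,d\mu_E=\frac1{|E|}\int_E\pi_1(\psi\,\mathcal M^n\varphi).$$
By (17), this has the form (18). By (19), its Cesàro limit is $\mu_E(\psi)\mu_E(\varphi)$, so $\mu_E$ is ergodic. ∎
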